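\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title{A Ponzano--Regge formula for elliptic $6j$-symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the semiclassical asymptotics of elliptic $6j$-symbols. When the symbols are scalar products in Sklyanin's metric, they are governed by two circles on the Riemann sphere. The phase is the area of the lens between the circles, and the amplitudes are given by Poisson brackets at its corners. In general the two amplitudes differ, so the symbols oscillate without vanishing. For real symbols we obtain a formula of Ponzano--Regge type, in both the allowed and the forbidden region. It involves elliptic analogues of the Gram determinant and the volume of a tetrahedron, which have $W(E_7)$ symmetry.
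\end{abstract}

\maketitle

\section{Introduction}

The $6j$-symbols of $\mathrm{SU}(2)$ have a geometric meaning that is invisible in their definition. Ponzano and Regge \cite{PR} conjectured, and Roberts \cite{Rb} proved, that for large spins they are asymptotic to a cosine whose amplitude and phase come from a Euclidean tetrahedron. Taylor and Woodward \cite{TW} proved the corresponding result for quantum $6j$-symbols, where the tetrahedron is spherical.

Both families are limits of the elliptic $6j$-symbols. These arose as Boltzmann weights \cite{D}, and were later identified with elliptic hypergeometric series \cite{FT} and biorthogonal rational functions \cite{SZ}. Much is known about their algebraic properties. The quasi-classical limit of the related star-triangle relation has also been studied \cite{BS}, but we know of no asymptotic formula for the symbols themselves. One difficulty is that no group is available, and hence no evident space of polygons or flat connections to quantize.

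Sklyanin's invariant metric \cite{Sk} provides a substitute. Rosengren \cite{Ro2} computed its reproducing kernel, found orthogonal bases, and wrote elliptic $6j$-symbols as scalar products. We show that his kernel defines an area form on the Riemann sphere, and that each of his basis vectors is attached to a round circle. Our first main result, Theorem \ref{ut}, gives the asymptotics of the scalar product of two such vectors when the circles cross or touch, and exponential decay when they are disjoint. It reveals an effect that is absent for classical and quantum symbols: the two interfering waves have different amplitudes (Corollary \ref{uc}). Our second main result, Theorem \ref{rt}, treats real symbols, and has the same shape as the formulas of \cite{PR,TW}. Theorem \ref{tt} gives the trigonometry behind both results. It contains elliptic counterparts of the Schl\"afli formula and the Regge symmetries, and is modelled on the work of Murakami and Yano \cite{MY} and Rudenko \cite{Ru}.

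The idea of localizing a scalar product at the intersection of two curves is that of \cite{Rb}. The general shape of Theorem \ref{ut}(a), and the square roots of one-forms in its proof, are familiar from the theory of Lagrangian states \cite{BPU,C,MP,Re}. We do not use that theory, since the bases are not known to be eigenbases of Toeplitz operators. We work instead with an exact one-dimensional integral.

Section \ref{ps} fixes notation and Section \ref{rs} states the results. The integral is derived in Section \ref{is} and the circles are found in Section \ref{cs}. The theorems are proved in Sections \ref{us}--\ref{ts}. Section \ref{es} comments on rational elliptic surfaces and on the cases left open.

\section{Preliminaries}\label{ps}

\subsection{Theta functions}

Fix $\tau=iT$ with $T>0$, and put $\omega=(1+\tau)/2$. Let
$$\theta(x)=\theta_1(x|\tau)/\theta_1'(0|\tau),\qquad \vartheta(x)=\theta_3(x|\tau),$$
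with zeroes $\mathbb Z+\tau\mathbb Z$ and $\omega+\mathbb Z+\tau\mathbb Z$, respectively. Commas and signs $\pm$ in an argument indicate products, so $\theta(x\pm y)=\theta(x+y)\theta(x-y)$. For a vector $A$ we write $\theta(x+A)=\prod_i\theta(x+A_i)$. With $\zeta=\theta'/\theta$, we have the classical identities
\begin{gather}
\frac d{dx}\log\frac{\theta(a\pm x)}{\theta(b\pm x)}=\frac{\theta(2x,a\pm b)}{\theta(a\pm x,b\pm x)},\label{ld}\\
\zeta(a)+\zeta(b)+\zeta(c)-\zeta(a+b+c)=\frac{\theta(a+b,a+c,b+c)}{\theta(a,b,c,a+b+c)}.\label{zi}
\end{gather}

Let $\Theta_N$ be the $(N+1)$-dimensional space of even entire functions with $f(x+1)=f(x)$ and $f(x+\tau)=e^{-2\pi iN(2x+\tau)}f(x)$. There is a basis $\xi=(\xi_0,\xi_1)$ of $\Theta_1$, unique up to $\mathrm{SL}(2,\mathbb C)$, such that
$$\theta(x\pm y)=\xi(x)\wedge\xi(y)=\xi_0(x)\xi_1(y)-\xi_1(x)\xi_0(y).$$
The elements of $\Theta_N$ are the forms of degree $N$ in $\xi$. The coordinate $w=\xi_1/\xi_0$ identifies
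$$S=\big(\mathbb C/(\mathbb Z+\tau\mathbb Z)\big)/\pm1$$
with the Riemann sphere, and $dw=-\theta(2x)\xi_0^{-2}dx$. Since $w$ is defined up to a M\"obius map, circles in $S$ and points symmetric in a circle are well defined. We use the same letter for a complex number and its image in $S$. Note that
\begin{equation}\label{vt}\theta(x\pm(y+\omega))=\text{const}\cdot e^{-2\pi iy}\,\vartheta(x\pm y).\end{equation}

\subsection{Elliptic $6j$-symbols}

Let $h>0$ and $L=(N+1)h$. For $0\le k\le N$, put
$$e_k(x;\alpha,\beta)=\prod_{j=0}^{k-1}\theta\big(\alpha+(j+\tfrac12)h\pm x\big)\prod_{j=0}^{N-k-1}\theta\big(\beta+(j+\tfrac12)h\pm x\big).$$
In the notation of \cite{Ro2}, $h=2\eta$ and this is $e_k^N(x;\alpha+\eta,\beta+\eta)$. For generic parameters, $e_k=e_k(\,\cdot\,;\alpha,\beta)$ and $f_l=e_l(\,\cdot\,;\gamma,\delta)$ form two bases of $\Theta_N$. The coefficients in
\begin{equation}\label{R}e_k=\sum_lR_k^l\,f_l,\qquad f_l=\sum_k\tilde R_l^k\,e_k\end{equation}
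are the analytically continued elliptic $6j$-symbols \cite{Ro1}.

\subsection{Sklyanin's metric}

For $L<1$, Sklyanin's scalar product on $\Theta_N$ is, up to a constant, the $\mathrm L^2$-product on the torus with weight
$$|\theta(2x)|^2\Big/\prod_{j=0}^{N+1}\vartheta\big(x\pm\bar x+(j-\tfrac{N+1}2)h\big).$$
By \cite[Theorem 3.3]{Ro2}, its reproducing kernel is proportional to $\prod_{j=0}^{N-1}\vartheta(x\pm\bar y+(j-\frac{N-1}2)h)$. Multiplying the weight by the kernel on the diagonal, we get an area form on $S$,
\begin{equation}\label{Om}\Omega=\text{const}\cdot\frac{|\theta(2x)|^2\,i\,dx\wedge d\bar x}{\vartheta(x\pm\bar x\pm L/2)},\qquad\text{normalized by }\ \Omega(S)=2\pi(N+1).\end{equation}

By \cite[Theorem 3.4 and proof of Proposition 3.5]{Ro2}, both $(e_k)$ and $(f_l)$ are orthogonal bases when
\begin{equation}\label{oc}\beta=-\bar\alpha-L/2-\omega,\qquad\delta=-\bar\gamma-L/2-\omega.\end{equation}
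Here $\alpha,\gamma\in\mathbb C$ are arbitrary. In this case the normalized symbols
$$U_{kl}=\frac{\langle e_k,f_l\rangle}{\|e_k\|\,\|f_l\|}$$
form a unitary matrix, and \eqref{R} gives $|U_{kl}|^2=R_k^l\tilde R_l^k$.

\subsection{Arcs and lengths}\label{al}

Put $\kappa=(k+\frac12)h$, $\lambda=(l+\frac12)h$ and
$$\alpha'=\alpha+\kappa,\qquad\beta'=\beta+L-\kappa,\qquad\gamma'=\gamma+\lambda,\qquad\delta'=\delta+L-\lambda.$$
The \emph{$\alpha$-arc} is the image in $S$ of the segment $[\alpha,\alpha']$, and similarly for the other three. Let
$$A=(\alpha,-\alpha',\beta,-\beta'),\qquad B=(\gamma,-\gamma',\delta,-\delta'),\qquad u=(-A,B)\in\mathbb C^8.$$
Then $\sum A_i=\sum B_i=-L$ and $\sum u_i=0$. The numbers $u_i$ will replace the edge lengths of a tetrahedron. Define
$$P(x)=\theta(x+u),\qquad Q(x)=\frac{P(x)-P(-x)}{\theta(2x)}\in\Theta_2.$$
Then $Q(u_i)=\prod_{j\ne i}\theta(u_i+u_j)$. Writing $Q(x)=c\,\theta(x\pm z_1,x\pm z_2)$, let
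$$G=c^2\,\theta(z_1\pm z_2)^2$$
be the discriminant of $Q$ as a quadratic form in $\xi$. Finally, put
$$\phi_A(x)=\Big(\int_\alpha^{\alpha'}+\int_\beta^{\beta'}\Big)\log\theta(s\pm x)\,ds,$$
define $\phi_B$ in the same way from $\gamma,\delta$, and let $\phi=\phi_A-\phi_B$. The form $d\phi$ is single-valued and holomorphic on the complement of the arcs in $S$. Differentiation gives
\begin{equation}\label{dp}e^{\partial_x\phi_A}=\frac{\theta(x-A)}{\theta(x+A)},\qquad e^{\phi_x}=\frac{P(x)}{P(-x)}.\end{equation}
So if $z_j$ is a critical point of $\phi$, then
\begin{equation}\label{hs}\phi_{xx}(z_j)=\pm\,G^{1/2}\,\frac{\theta(2z_j)^2}{P(z_j)}.\end{equation}
We only use \eqref{hs} in quotients that are independent of the local coordinate. These extend by continuity to the case when $z_j$ is a half-period.

\subsection{M\"obius maps}

Since $\sum A_i=-L$, the right-hand side of
$$M_A\,\xi(x)=\frac{\theta(x+A)\,\xi(x+L/2)-\theta(x-A)\,\xi(x-L/2)}{\theta(2x)}$$
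has components in $\Theta_1$. It therefore defines a $2\times2$ matrix $M_A$. Let $A^*=-A-L/2$, which again has sum $-L$.

\begin{lemma}\label{ml}
We have
\begin{gather}
M_A\xi(A_i)=\prod_{j\ne i}\theta(A_i+A_j)\,\xi(A_i+L/2),\label{m1}\\
\det M_A=-\prod_{i<j}\theta(A_i+A_j),\qquad M_{A^*}=-\adj M_A,\label{m2}\\
M_A\xi(x)\wedge M_B\xi(x)=\theta(L)\,Q(x).\label{m3}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{m1}, put $x=A_i$. The determinant follows from the cases $i=1,2$, since $A_1+A_2+L=-A_3-A_4$. Applying \eqref{m1} twice shows that $M_{A^*}M_A$ multiplies each $\xi(A_i)$ by $-\det M_A$. For \eqref{m3}, expand and use $\xi(x+L/2)\wedge\xi(x-L/2)=\theta(2x,L)$.
\end{proof}

\section{Statement of results}\label{rs}

In all estimates, $N\to\infty$ with $\tau$ fixed, and $0<\kappa,\lambda<L$. The estimates are uniform when $(L,\kappa,\lambda,\alpha,\beta,\gamma,\delta)$ stays in a compact subset of the region described. In particular, $h$ is of order $1/N$.

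Assume first \eqref{oc}. Through each $z\in S\setminus\{\alpha,\beta\}$ passes exactly one circle in which $\alpha$ and $\beta$ are symmetric. Let $2\pi I(z)$ be the $\Omega$-area of the side of this circle that contains $\alpha$. Define $J$ in the same way from $\gamma,\delta$, and define the Poisson bracket by $dI\wedge dJ=\{I,J\}\,\Omega$. To $e_k$ and $f_l$ we attach the circles
$$C_A=\{I=k+\tfrac12\},\qquad C_B=\{J=l+\tfrac12\}.$$

\begin{theorem}\label{ut}
Assume $L<1$ and \eqref{oc}.

\emph{(a)} Suppose that $C_A$ and $C_B$ cross at two points $z_1,z_2$. Let $\Lambda$ be the lens where $I<k+\frac12$ and $J<l+\frac12$, and let $r_j=|2\pi\{I,J\}(z_j)|^{-1/2}$. Then
\begin{equation}\label{main}
|U_{kl}|=\sqrt{r_1^2+r_2^2+2r_1r_2\sin\Omega(\Lambda)}+O(N^{-3/2}).
\end{equation}
The points $z_j$ are the zeroes of $Q$, and
\begin{equation}\label{re}
r_j^2=\frac h{2\pi|G|^{1/2}}\left|\frac{\theta(\alpha'\pm\beta',\gamma'\pm\delta')\,P(z_j)}{\theta(\alpha'\pm z_j,\beta'\pm z_j,\gamma'\pm z_j,\delta'\pm z_j)}\right|.
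\end{equation}

\emph{(b)} Suppose that the circles cross, and are close to a configuration of two distinct tangent circles. Let $\Lambda_0$ be the lens that shrinks to the point of tangency, and define $X>0$ by $\frac43X^{3/2}=\Omega(\Lambda_0)$. Then, uniformly up to tangency,
$$|U_{kl}|=\sqrt\pi\,\Big|(r_1+r_2)X^{\frac14}\Ai(-X)+i(r_1-r_2)X^{-\frac14}\Ai'(-X)\Big|+O(N^{-4/3}).$$

\emph{(c)} If the circles are disjoint, then $U_{kl}=O(e^{-cN})$ for some $c>0$.
\end{theorem}

The amplitudes $r_j$ are of order $N^{-1/2}$. If $r_1=r_2$, the main term in \eqref{main} is $2r_1|\cos(\frac12\Omega(\Lambda)-\frac\pi4)|$, as in the classical case. For elliptic symbols this is exceptional.

\begin{corollary}\label{uc}
In case \emph{(a)},
$$|r_1^2-r_2^2|=\frac h{2\pi}\left|\frac{\theta(2i\Im(\alpha-\gamma),\alpha'-\beta',\gamma'-\delta')}{\theta(\alpha'-\gamma',\alpha'-\delta',\beta'-\gamma',\beta'-\delta')}\right|.$$
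Hence, if $\Im(\alpha-\gamma)\notin\frac T2\mathbb Z$, then $|U_{kl}|$ lies between two positive multiples of $N^{-1/2}$ for all large $N$.
\end{corollary}

We turn to real symbols, and drop \eqref{oc}. Let $y_0\in\{0,T/4\}$. The lines $\Im x\in y_0+\frac T2\mathbb Z$ are mapped into a circle $\Sigma\subset S$, the fixed set of $x\mapsto\bar x+2iy_0$. We call the parameters \emph{tetrahedral} if the four segments of Section \ref{al} lie on these lines, contain no half-period, and are mapped injectively to disjoint arcs of $\Sigma$ in the cyclic order $\alpha,\gamma,\beta,\delta$. The four complementary arcs of $\Sigma$ are the \emph{gaps}. Put
$$\mathcal N=|\theta(\gamma'\pm\delta')|\,\exp\Big(\frac1{2h}\Re\big(\phi(z_1)+\phi(z_2)\big)\Big).$$

\begin{theorem}\label{rt}
Let the parameters be tetrahedral, with $G\ne0$. Let $R$ be the coefficient of $e_l(\,\cdot\,;\gamma-\frac h4,\delta-\frac h4)$ in $e_k(\,\cdot\,;\alpha+\frac h4,\beta+\frac h4)$, where the former functions are assumed to form a basis. Then one of the following holds, with $V=\frac12\big|\int_{z_1}^{z_2}d\phi\big|$.

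\emph{(a)} The points $z_1,z_2$ lie off $\Sigma$ and are symmetric in it. If the path of integration meets $\Sigma$ once, in the gap between the $\delta$-arc and the $\alpha$-arc, then
$$\frac{|R|}{\mathcal N}=\sqrt{\frac{2h}\pi}\,\frac1{|G|^{1/4}}\left(\Big|\cos\Big(\frac Vh-\frac\pi4\Big)\Big|+O(h)\right).$$

\emph{(b)} The points $z_1,z_2$ lie in the same gap. If the path lies in that gap, then
$$\frac{|R|}{\mathcal N}=\sqrt{\frac{h}{2\pi}}\,\frac{e^{-V/h}}{|G|^{1/4}}\,\big(1+O(h)\big).$$
\end{theorem}

The shifts by $h/4$ play the role of the shifts $j\mapsto j+\frac12$ in \cite{PR}.

To describe the phases, let $\mathcal L$ be a primitive of $\log\theta$, an elliptic analogue of the dilogarithm. For generic $u$ with $\sum u_i=0$, put
\begin{equation}\label{pl}\phi(x)=\sum_{i=1}^8\big(\mathcal L(u_i+x)+\mathcal L(u_i-x)\big),\qquad\mathcal V(u)=\frac{\phi(z_1)-\phi(z_2)}{2i},\end{equation}
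with branches chosen near each $z_j$ so that $\phi_x(z_j)=0$. This determines $\mathcal V$ up to sign and an affine function of $u$. The function $\phi$ of Section \ref{al} has the form \eqref{pl}, up to affine terms. For suitable branches, $V=|\mathcal V|$ in Theorem \ref{rt}, and $\Omega(\Lambda)=2\mathcal V/h$ in Theorem \ref{ut} by \eqref{st} below.

The Weyl group $W(E_7)$ acts on the hyperplane $\sum u_i=0$. It is generated by the permutations and the reflection
$$\mathsf s(u)=u-\tfrac14(\epsilon\cdot u)\,\epsilon,\qquad\epsilon=(1,1,1,1,-1,-1,-1,-1).$$

\begin{theorem}\label{tt}
The function $G$ is $W(E_7)$-invariant. So is $\mathcal V$, up to sign and an affine function. Moreover,
\begin{align}
2i\,d\mathcal V&=\sum_{i=1}^8\chi_i\,du_i,\qquad\chi_i=\log\frac{\theta(u_i\pm z_1)}{\theta(u_i\pm z_2)},\label{sf}\\
d\big(\phi(z_1)+\phi(z_2)\big)&=\sum_{i<j}\log\theta(u_i+u_j)\,d(u_i+u_j),\label{sr}
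\end{align}
for suitable branches of the logarithms.
\end{theorem}

Thus the $\chi_i$ replace the dihedral angles, and \eqref{sf} is a Schl\"afli formula. By \eqref{sr}, $\mathcal N$ is an analogue of the triangle factors in Racah's formula. The $W(E_7)$ symmetry is the classical shadow of that of the elliptic hypergeometric integral \cite{Ra}.

\section{A contour integral}\label{is}

Let
$$\mu_A=\frac1{2\pi i}\,d\log\frac{\theta(\alpha'\pm x)}{\theta(\beta'\pm x)},\qquad\mu_B=\frac1{2\pi i}\,d\log\frac{\theta(\gamma'\pm x)}{\theta(\delta'\pm x)}.$$
These are rational one-forms on $S$. The following is a Cauchy form of the elliptic Taylor expansion; compare \cite{Sc}.

\begin{lemma}\label{cl}
Let $\Gamma\subset S$ be a Jordan curve with the points $\gamma+(j+\frac12)h$, $0\le j\le l$, on its left and the points $\delta+(j+\frac12)h$, $0\le j\le N-l$, on its right. Then
$$R_k^l=\oint_\Gamma\frac{e_k}{f_l}\,\mu_B.$$
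\end{lemma}

\begin{proof}
It suffices to show that $\oint_\Gamma(f_m/f_l)\mu_B=\delta_{lm}$. This is clear for $m=l$. If $m>l$, the quotient contains the factor $\theta(\gamma'\pm x)$, and all poles of the integrand lie to the right of $\Gamma$. If $m<l$, it contains $\theta(\delta'\pm x)$, and all poles lie to the left.
\end{proof}

Choose $w$ so that $w=\infty$ lies on no arc. When working in this coordinate, we discard $L\log\xi_0$ and a constant from $\phi_A$, so that $\phi_A=\int\log(w-w(s))\,ds$. Likewise, we identify $e_k$ with the monic polynomial in $w$ that has the same zeroes. This does not affect $d\phi$ or the product $R_k^l\tilde R_l^k$.

The midpoint rule gives
$$\sum_{j=0}^{k-1}F\big(\alpha+(j+\tfrac12)h\big)=\frac1h\int_\alpha^{\alpha'}F(s)\,ds-\frac12F(\alpha')+O(h)$$
for smooth $F$. Write $\mu_A=\mu_A'\,dw$, and note that $\mu_A'$ is a constant divided by $(w-w(\alpha'))(w-w(\beta'))$. Hence, locally uniformly off the arcs,
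\begin{equation}\label{ea}e_k=c_A\,e^{\phi_A/h}\sqrt{\mu_A'}\,\big(1+O(h)\big),\end{equation}
where $c_A$ is independent of $w$ and $h$, and the branches are continued together. On all bounded sets we have
\begin{equation}\label{eb}h\log|e_k|\le\Re\phi_A+o(1).\end{equation}
To see this, replace $\log|w-w(s)|$ by the larger Lipschitz function $\log\max(|w-w(s)|,\varepsilon)$, and let first $h\to0$ and then $\varepsilon\to0$.

\section{The circles}\label{cs}

In this section and the next we assume $L<1$ and \eqref{oc}. Define
$$\Phi(x)=\int_{-L/2}^{L/2}\log|\vartheta(x\pm\bar x+s)|\,ds.$$
For $|s|<1/2$, the product $\vartheta(x\pm\bar x\pm s)$ is a positive form of bidegree $(2,2)$ in $\xi,\bar\xi$. So $\Phi-L\log(|\xi_0|^2+|\xi_1|^2)$ is smooth on $S$, and $i\partial\bar\partial\Phi$ has total mass $2\pi L$. By \eqref{vt},
\begin{equation}\label{dP}e^{\Phi_x}=\frac{\theta(x+L/2\pm y)}{\theta(x-L/2\pm y)},\qquad y=\bar x+\omega.\end{equation}
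Differentiating its logarithm in $\bar x$ by \eqref{ld}, we find that $i\partial\bar\partial\Phi$ is proportional to \eqref{Om}. Comparing masses gives $\Omega=\frac ih\partial\bar\partial\Phi$.

In the coordinate $w$ we discard $L\log|\xi_0|^2$ from $\Phi$, and write $\rho=4\Phi_{w\bar w}>0$. Then $\Omega$ is $\rho/2h$ times Euclidean area, and for bounded regions $\mathcal D$,
\begin{equation}\label{st}\oint_{\partial\mathcal D}\partial\Phi=ih\,\Omega(\mathcal D).\end{equation}

\begin{proposition}\label{cp}
The continuous function $H_A=2\Re\phi_A-\Phi$ on $S$ attains its maximum exactly on $C_A$. This circle separates the $\alpha$-arc from the $\beta$-arc, and $\alpha',\beta'$ are symmetric in it.
\end{proposition}

\begin{proof}
The two arcs are disjoint. Indeed, $\Im(\alpha-\beta)=T/2$, and for $s,t$ in the two segments, $|\Re(s+t)+\frac12|\le L/2<\frac12$. By \eqref{m2}, $M_A$ is then invertible. Consider the anti-M\"obius map $\sigma$ of $S$ given by $M_A$ followed by the involution $x\mapsto\bar x+\omega$. By \eqref{m1}, $\sigma(A_i)=\bar A_i+L/2+\omega$. By \eqref{oc}, this means that $\sigma$ interchanges $\alpha$ with $\beta$ and $\alpha'$ with $\beta'$. For generic $\alpha$ these four points are distinct, so $\sigma^2=\mathrm{id}$. By continuity this holds for all $\alpha$. Hence the fixed set $C$ of $\sigma$ is a circle or is empty.

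Let $Z\neq\emptyset$ be the set where $H_A$ is maximal. It contains no point $z$ of an arc. Indeed, the measure $ds$ gives mass at least $cr$ to the disc of small radius $r$ about $z$. By Jensen's formula, the mean of $H_A$ over its boundary is at least $H_A(z)+2cr-O(r^2)$.

Off the arcs, let $\varepsilon=\partial_xH_A=-\theta(2x)\xi_0^{-2}\partial_wH_A$. By \eqref{dp} and \eqref{dP},
$$M_A\xi(x)\wedge\xi(y)=\theta(x+A,\,x+L/2\pm y)\,\frac{1-e^\varepsilon}{\theta(2x)},\qquad y=\bar x+\omega,$$
and the theta factors in front do not vanish. The left-hand side vanishes exactly on $C$. So every critical point of $H_A$ lies on $C$, and near a critical point all points of $C$ are critical. It follows that $Z$ is open and closed in $C$. Thus $Z=C$ is a circle that avoids the arcs, and it separates them since it separates $\alpha$ from $\beta$.

Let $\mathcal D_A$ be the side containing $\alpha$, and take $w=\infty$ on the other side. On $C$ we have
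\begin{equation}\label{fl}d\phi_A=\partial\Phi.\end{equation}
By \eqref{st}, $ih\,\Omega(\mathcal D_A)=\oint_Cd\phi_A=2\pi i\kappa$. Hence $C=\{I=\kappa/h\}=C_A$.
\end{proof}

Keep this coordinate, and let $t_A$ be the unit tangent of $C_A=\partial\mathcal D_A$. Since $\alpha'$ and $\beta'$ are symmetric, $\mu_A$ restricts to a positive measure $m_A|dw|$ on $C_A$. That is, $\mu_A'=m_A/t_A$ with $m_A>0$. The Hessian of $H_A$ at $z\in C_A$ annihilates $t_A$ and has trace $-\rho$. Thus
\begin{equation}\label{he}H_A(z+v)=H_A(z)-\tfrac12\rho\,\big(\Im(v/t_A)\big)^2+O(|v|^3).\end{equation}

The proof above works for every real $\kappa\in(0,L)$. We have $\partial_\kappa H_A=2\log|\theta(\alpha'\pm x)/\theta(\beta'\pm x)|$, whose outward normal derivative on $C_A$ is $4\pi m_A$. Differentiating $\nabla H_A=0$ in $\kappa$ and using \eqref{he}, we see that $C_A$ moves outwards with speed $4\pi m_A/\rho$. Since $I=\kappa/h$ on $C_A$,
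\begin{equation}\label{gi}|\nabla I|=\frac\rho{4\pi h\,m_A}.\end{equation}
The same statements hold for $B$ and $J$.

\section{Proof of Theorem \ref{ut} and Corollary \ref{uc}}\label{us}

Let $g=e_k/f_l$. By Lemma \ref{cl} and Proposition \ref{cp},
\begin{equation}\label{two}R_k^l=\oint_{C_B}g\,\mu_B,\qquad\tilde R_l^k=\oint_{C_A}g^{-1}\mu_A.\end{equation}
Since $2\Re\phi=H_A-H_B$, there is a number $\phi_*$ such that $\Re\phi\le\phi_*$ on $C_B$ and $\Re\phi\ge\phi_*$ on $C_A$, with equality exactly on $C_A\cap C_B$. We use \eqref{eb} for the numerators in \eqref{two} and \eqref{ea} for the denominators. This shows that, outside a neighbourhood of $C_A\cap C_B$, the integrands are exponentially smaller than $e^{\phi_*/h}$ and $e^{-\phi_*/h}$, respectively. As $|U_{kl}|^2=R_k^l\tilde R_l^k$, part (c) follows.

\subsection{Crossing circles}

Take $w=\infty$ outside both closed discs $\mathcal D_A,\mathcal D_B$. Number the points so that the positively oriented boundary of $\Lambda$ runs from $z_1$ to $z_2$ along $C_A$ and returns along $C_B$. Let $\psi\in(0,\pi)$ be the exterior angle at the corners. Then $t_B/t_A$ equals $e^{i\psi}$ at $z_2$ and $e^{-i\psi}$ at $z_1$. By \eqref{gi},
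\begin{equation}\label{rj}r_j^2=\frac{4\pi h\,m_Am_B}{\rho\sin\psi}\Big|_{z_j}.\end{equation}

By \eqref{fl}, $z_j$ is a critical point of $\phi$. By \eqref{he},
\begin{equation}\label{pw}\phi_{ww}(z_j)=\tfrac14\rho\,(t_A^{-2}-t_B^{-2}).\end{equation}
Thus $-\phi_{ww}t_B^2$ equals $\frac12\rho\sin\psi\,e^{i(\psi-\pi/2)}$ at $z_2$, and has the opposite argument at $z_1$. At both points, $\phi_{ww}t_A^2$ is the complex conjugate of $-\phi_{ww}t_B^2$. Laplace's method gives
$$R_k^l=\sum_{j=1}^2T_j\,(1+O(h)),\qquad\tilde R_l^k=\sum_{j=1}^2\tilde T_j\,(1+O(h)),$$
where, with principal square roots,
$$T_j=g\,m_B\sqrt{\frac{2\pi h}{-\phi_{ww}t_B^2}}\,\bigg|_{z_j},\qquad\tilde T_j=g^{-1}m_A\sqrt{\frac{2\pi h}{\phi_{ww}t_A^2}}\,\bigg|_{z_j}.$$
In particular, $T_j\tilde T_j=r_j^2$.

To compare the two points, follow \eqref{ea} for $e_k$ along the first side of $\Lambda$ and for $f_l$ along the second. By \eqref{fl} and \eqref{st}, the exponentials contribute $e^{i\Omega(\Lambda)}$. The tangent turns by $2\pi-2\psi$ along the two sides together, so the square roots contribute the phase $e^{-i(\pi-\psi)}$. Hence
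$$\frac{g(z_2)}{g(z_1)}=e^{i(\Omega(\Lambda)-\pi+\psi)}\sqrt{\frac{m_A(z_2)m_B(z_1)}{m_A(z_1)m_B(z_2)}}\,\big(1+O(h)\big).$$
Together with \eqref{rj}, this gives
$$\frac{T_2}{T_1}=\frac{r_2}{r_1}\,e^{i(\Omega(\Lambda)-\pi/2)}+O(h),\qquad\frac{\tilde T_2}{\tilde T_1}=\frac{r_2}{r_1}\,e^{-i(\Omega(\Lambda)-\pi/2)}+O(h).$$
So $|U_{kl}|^2$ is a product of two numbers, each of modulus $|r_1+r_2e^{i(\Omega(\Lambda)-\pi/2)}|+O(h^{3/2})$. This proves \eqref{main}.

At $z_j$ the vectors $M_A\xi$ and $M_B\xi$ are parallel, so $Q(z_j)=0$ by \eqref{m3}. Also $Q\not\equiv0$, since otherwise the circles would coincide. From \eqref{rj} and \eqref{pw},
\begin{equation}\label{vv}\frac{\mu_A'\mu_B'}{\phi_{ww}}\Big|_{z_j}=\frac{(-1)^jr_j^2}{2\pi ih}.\end{equation}
The left-hand side is independent of the coordinate. Evaluating it in the coordinate $x$ by \eqref{ld} and \eqref{hs} gives \eqref{re}.

\subsection{Unequal amplitudes}

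Differentiating $\phi_w(z_j)=0$ in $\lambda$ gives $\partial_\lambda w(z_j)=2\pi i\mu_B'/\phi_{ww}$. Hence, by \eqref{vv},
$$\partial_\lambda\log\frac{\theta(\alpha'\pm z_j)}{\theta(\beta'\pm z_j)}=(-1)^j\,\frac{2\pi i}h\,r_j^2.$$
Sum over $j$. The left-hand side becomes $\partial_\lambda\log(Q(\alpha')/Q(\beta'))$. By the product formula for $Q(u_i)$, this equals
$$\zeta(\gamma'-\alpha')+\zeta(\alpha'-\delta')+\zeta(\beta'-\gamma')-\zeta(\beta'-\delta').$$
Now apply \eqref{zi}, noting that $\alpha'+\beta'-\gamma'-\delta'=2i\Im(\alpha-\gamma)$. The last claim of Corollary \ref{uc} follows because the main term of \eqref{main} is at least $|r_1-r_2|$.

\subsection{Tangent circles}

At a point of tangency, $\phi_w=\phi_{ww}=0$ by \eqref{pw}. By \eqref{dp}, $\phi_w$ is locally a non-vanishing multiple of the quadratic form $Q\not\equiv0$. Hence $\phi_{www}\ne0$. By the theorem of Chester, Friedman and Ursell \cite{CFU}, there is a local coordinate $t$, depending analytically on the parameters, in which
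$$\phi=\phi_0+i(t^3/3-bt).$$

At tangency, $\phi_*-\Re\phi$ vanishes to fourth order along $C_B$. So we may choose $t$ with the common tangent in the real direction. The two ends of the local piece of $C_B$ then lie in the valleys of $e^{it^3}$ next to the real axis. Those of $C_A$ lie in the corresponding valleys of $e^{-it^3}$.

When the circles cross, the critical points $t=\pm\sqrt b$ are nearly in the real direction. By \eqref{fl} and \eqref{st}, the critical values differ by $\pm ih\,\Omega(\Lambda_0)$. Hence $b>0$ and $X=bh^{-2/3}$.

By \eqref{ea}, the integrands in \eqref{two} are $c^{\pm1}e^{\pm\phi/h}a(t)(1+O(h))\,dt$, up to signs. Here $c=c_A/c_B$, and $a(t)\,dt=\sqrt{\mu_A\mu_B}$ does not vanish. Write $a=a_0+a_1t+(t^2-b)a_2(t)$ and integrate the last term by parts. Up to signs, the two integrals become
$$2\pi c^{\pm1}e^{\pm\phi_0/h}\Big(h^{1/3}a_0\Ai(-X)\mp ih^{2/3}a_1\Ai'(-X)+O(h^{4/3})\Big).$$
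By \eqref{vv}, the two numbers $(a_0\pm a_1\sqrt b)^2$ are real, with moduli $\sqrt b\,r_j^2/\pi h$. Since $a_0\pm a_1\sqrt b$ are close to the same non-zero number, they have the same argument. Solving for $a_0$ and $a_1$ gives part (b).

\section{Proof of Theorem \ref{rt}}\label{rls}

Choose $w$ so that $\Sigma=\mathbb R\cup\{\infty\}$, with $\infty$ a non-critical point of the gap between the $\delta$-arc and the $\alpha$-arc. We may assume that the arcs appear from right to left in the order $\alpha,\gamma,\beta,\delta$. In the upper half-plane $\mathbb H$ we use principal branches.

By Lemma \ref{cl} and \eqref{ld}, $R$ is a constant times the integral of a real rational one-form, over a curve separating the $\gamma$-arc from the $\delta$-arc. Because of the shifts by $h/4$, the midpoint rule now gives the integrand as
\begin{equation}\label{ri}\frac{\theta(\gamma'\pm\delta')}{2\pi i}\,\frac{e^{\phi/h}\,\theta(2x)\,dx}{(P(x)P(-x))^{1/4}}\,\big(1+O(h)\big).\end{equation}
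In the coordinate $w$, the real form is $a\,e^{\phi/h}(1+O(h))\,dw$, where $a=\prod_i(w-w(u_i))^{-1/4}$. Near the $\alpha$-arc and the $\beta$-arc we use \eqref{eb} instead.

\subsection{Critical points}

The function $v=\Im\phi$ is harmonic in $\mathbb H$ and continuous up to the boundary. On $\Sigma$, read from right to left, it is constant on each gap and strictly monotone on each arc. Its values on the gaps are
\begin{equation}\label{gv}0,\qquad\pi\kappa,\qquad\pi(\kappa-\lambda),\qquad\pi(L-\lambda).\end{equation}
Since $v_x$ and $-\partial(\Re\phi)/\partial y$ agree by the Cauchy--Riemann equations in $w=x+iy$, the function $\Re\phi$ increases as one enters $\mathbb H$ from the $\alpha$- or $\beta$-arc. It decreases as one enters from the other two arcs.

Return to the torus variable $x$. On the lines $\Im x\in y_0+\frac T2\mathbb Z$, the bounded periodic harmonic function $\Im\phi_x$ has boundary values $\pm\pi$ over the arcs and $0$ elsewhere. By the maximum principle, $|\Im\phi_x|<\pi$ off the arcs. So by \eqref{dp}, the critical points of $\phi$ off the arcs are exactly the zeroes of $Q$ there, with the same multiplicities.

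There are no zeroes of $Q$ on the arcs. Indeed, $P(x)/P(-x)$ is negative at interior points and is $0$ or $\infty$ at the ends. Hence $\phi$ has exactly two critical points. They are non-degenerate since $G\ne0$, and the pair is symmetric in $\Sigma$. Finally, $\phi_w$ has the same sign near both ends of a gap. So we are in case (a) or case (b).

\subsection{The allowed region}

Let $z\in\mathbb H$ be the critical point. Four level curves of $v$ leave $z$, and separate sectors where $v-v(z)$ is alternately positive and negative. By the maximum principle, each sector can be joined to $\Sigma$ by a path on which this sign is kept, end point included. These four paths can be taken disjoint except at $z$. So $v-v(z)$ changes sign four times on $\Sigma$. By \eqref{gv}, it vanishes at exactly one interior point of each arc, and nowhere else on $\Sigma$. In particular, $V=v(z)>0$.

The four level curves meet no other critical point and are separated by the paths. They therefore end at those four points. Along the two that end on the $\alpha$-arc and the $\beta$-arc, $\Re\phi$ decreases away from $z$. Together with their mirror images, these two form a contour that separates the $\gamma$-arc from the $\delta$-arc. After a small change near the critical points, the same contour serves for nearby parameters, which gives uniformity.

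The upper half of the contour contributes
\begin{equation}\label{uh}\pm e^{\phi(z)/h}\sqrt{-2\pi h\,a(z)^2/\phi_{ww}(z)}\,\big(1+O(h)\big)\end{equation}
to the integral of the real form, and the whole contour gives $2i$ times the imaginary part of this. To find the argument of the square root, consider the holomorphic function
$$Y=\frac{\sinh(\phi_x/2)}{\phi_x/2}\,\frac{\phi_w}{a^2}$$
on $\mathbb H$. By \eqref{dp}, $4\sinh^2(\phi_x/2)=\theta(2x)^2Q(x)^2/P(x)P(-x)$. It follows that $Y^2$ is a constant times $Q^2/\xi_0^4$, so $Y=c\,(w-z)(w-\bar z)$. Just to the right of the $\alpha$-arc, $\phi_x$ is real and $\phi_w>0$. Hence $c>0$, and
$$\phi_{ww}(z)/a(z)^2=Y'(z)\in i\,\mathbb R_{>0}.$$

So the main term of \eqref{uh} has argument $V/h+\pi/4$ modulo $\pi$. Its modulus is found from \eqref{ri} and \eqref{hs}, since
\begin{equation}\label{am}\frac{|\theta(2z)|}{|P(z)|^{1/2}\,|\phi_{xx}(z)|^{1/2}}=|G|^{-1/4}.\end{equation}
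As $\Re\phi$ takes the same value at $z_1$ and $z_2$, part (a) follows.

\subsection{The forbidden region}

We may interchange $(\alpha,k)$ with $(\beta,N-k)$, and $(\gamma,l)$ with $(\delta,N-l)$. So we may assume that the critical points lie in the gap where $v=0$. Along this gap, $\Re\phi$ has a local maximum $z'$ and a local minimum $z$, with $\Re\phi(z')-\Re\phi(z)=2V$.

Near $z$, the function $v$ takes both signs in $\mathbb H$. Hence $\kappa<\lambda$ by \eqref{gv}. The zeroes of $v$ on $\Sigma$ are then the closed gap and one interior point on each of the $\gamma$-arc and the $\beta$-arc.

Follow the curve $v=0$ from $z$ into $\mathbb H$. Along it $\Re\phi$ decreases, so it cannot end at $z$, at $z'$ or on the $\gamma$-arc. Near any other point of the closed gap, $v$ has no zeroes in $\mathbb H$. At the two end points this is because $v\ge0$ on $\Sigma$ nearby and $\Re\phi_w\to+\infty$. So the curve ends on the $\beta$-arc.

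Together with its mirror image, the curve separates the $\gamma$-arc from the $\delta$-arc, and $\Re\phi$ is maximal on it only at $z$. Laplace's method and \eqref{am} give part (b).

\section{Proof of Theorem \ref{tt}}\label{ts}

Since $\phi_x(z_j)=0$, we have
$$d\phi(z_j)=\sum_i\log\theta(u_i\pm z_j)\,du_i.$$
Subtracting the two cases gives \eqref{sf}. Adding them gives $\sum_i\log(Q(u_i)/c)\,du_i$, which is \eqref{sr} because $\sum du_i=0$.

Permutations do not change $Q$, and $u\mapsto-u$ only changes its sign. So they preserve $G$, and they preserve $\mathcal V$ up to the stated ambiguity. Write $u=(-A,B)$ and $L=u_1+\dots+u_4$. It remains to consider
$$u^*=(-A^*,B^*)=-\mathsf s(u),$$
which has the same value of $L$.

By \eqref{m3}, $\theta(L)Q=\xi\wedge K\xi$ with $K=\adj(M_A)M_B$. Hence
\begin{equation}\label{gr}\theta(L)^2G=(\operatorname{tr}K)^2-4\det M_A\det M_B.\end{equation}
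By \eqref{m2}, passing to $u^*$ replaces $K$ by $M_A\adj(M_B)$, which has the same trace and determinant. So $G(u^*)=G(u)$.

Next, write
$$M_A\xi(z_j)=m_j\,\xi(z_j^*),\qquad M_B\xi(z_j)=n_j\,\xi(z_j^*).$$
By \eqref{m2} and \eqref{m3}, the points $z_j^*$ are the zeroes of the form $Q$ belonging to $u^*$. By \eqref{m1}, $e^{\chi_i^*}$ equals $(m_2/m_1)e^{\chi_i}$ for $i\le4$ and $(n_2/n_1)e^{\chi_i}$ for $i\ge5$. The definition of $M_A$ and $M_B$ gives
$$\frac{m_j}{n_j}=\frac{\theta(z_j+A)}{\theta(z_j+B)}=\frac{\theta(z_j-A)}{\theta(z_j-B)},\qquad\text{so}\qquad\Big(\frac{m_1n_2}{n_1m_2}\Big)^2=e^{\epsilon\cdot\chi}.$$
Therefore $\chi^*=\chi-\frac14(\epsilon\cdot\chi)\epsilon=\mathsf s(\chi)$, up to a constant vector and a multiple of $(1,\dots,1)$. Since $\mathsf s$ is orthogonal, \eqref{sf} shows that $\mathcal V(u^*)+\mathcal V(u)$ has constant differential. This completes the proof.

\section{Rational elliptic surfaces}\label{es}

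Formula \eqref{gr} explains why we call $G$ a Gram determinant. Up to the factor $-4/\theta(L)^2$, it is the Gram determinant of $M_A$ and $M_B$ for the quadratic form $\det$.

The graphs of $M_A$ and $M_B$ together form a curve of bidegree $(2,2)$ in $S\times S$. So does the elliptic curve $E=\{(x,x+L/2)\}$. By \eqref{m1}, for generic parameters the two curves meet in the eight points with $x=A_i$ or $x=B_i$. Blowing these up gives a rational elliptic surface with a smooth fibre $E$ and a fibre of type $I_2$. The sphere of Theorem \ref{ut} is the graph of $x\mapsto\bar x+\omega$. The form $\Omega$ continues to a two-form with a pole along $E$, and $\Omega(\Lambda)$ is its integral over a chain with boundary on the $I_2$ fibre.

Rudenko \cite{Ru} showed that generic non-Euclidean tetrahedra give rational elliptic surfaces with two fibres of type $I_2$, with $W(D_6)$ acting by Regge symmetries. The geometry of elliptic $6j$-symbols is thus obtained by making one of the two fibres smooth. His theorem that lengths and angles give projectively equivalent configurations has a counterpart in \eqref{sf}, where the numbers $e^{\chi_i}$ are M\"obius images of the points $u_i\in S$.

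If $\alpha,\beta\in\tau/4+\mathbb R$ and $\gamma,\delta\in-\tau/4+\mathbb R$, the limit $T\to\infty$ of \eqref{R} is the expansion that defines quantum $6j$-symbols in \cite[Section 2.3]{Ro1}. We have not carried out the translation of Theorem \ref{rt} into the normalization of \cite{TW}. Nor have we determined the exact rate of decay in Theorem \ref{ut}(c), or treated the case $G=0$ of Theorem \ref{rt} or the boundary regime where $k$ or $l$ is close to $0$ or $N$.

\end{document}
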